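\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{Optimal Riemannian metric for Poincar\'e inequalities:\\
a proof by elementary calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poincar\'e inequalities weighted by a matrix field measure the speed of
preconditioned Langevin dynamics. Cui, Tong and Zahm showed that, for a
\emph{moment measure}, the Hessian of the moment map is an optimal weight and
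gives the Poincar\'e constant $1$. Their proof relies on the Brascamp--Lieb
inequality and on Fathi's construction of Stein kernels. We give a short proof
which uses neither. One explicit function of a single variable centres the test
function on all the parallel slices of a cube, and one integration by parts
then lowers the dimension. No partial differential equation is solved and no
matrix is inverted. We also show that, for a positive density on a convex set,
the mere existence of an optimal metric follows from the Cauchy--Schwarz
inequality along segments. Comparing the two metrics shows that the optimum
need not be unique in any dimension $d\geq2$.
\end{abstract}

\section{Introduction}

Inequalities which bound the variance of a function by the energy of its
gradient go back to Poincar\'e \cite{poincare}, and they are now a basic tool
for studying the long-time behaviour of diffusions \cite{bgl}. Let $\mu$ be a
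probability measure on $\R^d$, not reduced to a point, with mean $m$ and finite
covariance matrix $\Cov_\mu$. Let $W$ be a measurable field with values in the
cone $\mathcal{S}_+^d$ of symmetric positive-semidefinite matrices. We write
$C(\mu,W)$ for the best constant in the Riemannian Poincar\'e inequality
\begin{equation}\label{eq:PI}
 \Var_\mu(f)\leq C(\mu,W)\int \nabla f^\top W\nabla f\,\d\mu ,
 \qquad f\in\mathcal{C}^1(\R^d),
\end{equation}
where $\Var_\mu(f)=\frac12\iint (f(x)-f(\bar x))^2\,\d\mu(x)\d\mu(\bar x)$ is
the usual variance if $f\in L^2(\mu)$, and is infinite otherwise.

The Langevin dynamics preconditioned by $W$ has spectral gap $1/C(\mu,W)$. This
led Cui, Tong and Zahm \cite{ctz} to the problem
\begin{equation}\label{eq:min}
 \min\Big\{\,C(\mu,W)\ :\ W:\R^d\to\mathcal{S}_+^d,\ \
 \int\trace(W)\,\d\mu=\trace(\Cov_\mu)\Big\},
\end{equation}
see also \cite{bz} for later work on sampling. Summing \eqref{eq:PI} over the
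coordinate functions $f(x)=x_i$ shows that every admissible $W$ satisfies
\begin{equation}\label{eq:lower}
 C(\mu,W)\geq1 .
\end{equation}
The main theorem of \cite{ctz} states that this bound is attained by
$W=\Hess\varphi\circ(\nabla\varphi)^{-1}$ when $\mu$ is the moment measure of a
strictly convex function $\varphi$ of class $\mathcal{C}^2$.

The proof in \cite{ctz} follows Fathi \cite[Section 4]{fathi}, see also
\cite{klartag}. It takes the normalization of $W$ from Fathi's theorem on Stein
kernels, and it obtains \eqref{eq:PI} by a change of variables in the
Brascamp--Lieb inequality
\begin{equation}\label{eq:BL}
 \Var_\nu(g)\leq\int\nabla g^\top(\Hess\varphi)^{-1}\nabla g\,\d\nu ,
 \qquad \d\nu=e^{-\varphi}\d z .
\end{equation}
This change of variables can be reversed when $\Hess\varphi\succ0$, so the
difficulty of the theorem is exactly that of \eqref{eq:BL}. The main known
proofs of \eqref{eq:BL} fall into three groups.
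\begin{itemize}
 \item The \emph{original proof} \cite[Theorem 4.1]{bl} is an induction on the
 dimension, and it is the closest to ours. It treats $d=1$ by a separate
 argument and applies that case to a marginal of $\nu$, whose potential has to
 be differentiated twice. It then applies the induction hypothesis on slices to
 all linear combinations of $g$ and $\partial_1\varphi$, and assembles the
 estimates through a $2\times2$ matrix inequality. This last step is explained
 in the appendix of \cite{ccl}.

 \item The \emph{$L^2$ method} of H\"ormander \cite{hormander,helffer} combines
 Bochner's formula with a solution $u$ of
 $\Delta u-\nabla\varphi^\top\nabla u=g-\int g\,\d\nu$, see \cite{clr} for a
 recent account. The computation is brief, but it rests on elliptic theory and
 on approximation arguments. The same is true of its semigroup versions
 \cite{abj}.

 \item The \emph{linearization proofs} first establish a nonlinear result,
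 either the Pr\'ekopa--Leindler inequality \cite{bobkovledoux} or a transport
 inequality \cite{cordero}, and then justify a second-order expansion of it.
\end{itemize}

We keep the slices of Brascamp and Lieb, but we use a single combination of $g$
and $\partial_1\varphi$ on each of them, with a coefficient given by an explicit
integral. With this choice the separate one-dimensional case, the second
derivative of the marginal and the matrix inequality all disappear. What remains
is an identity which one checks with the product rule. We are not aware of an
earlier appearance of this argument.

Section \ref{sec:existence} contains the complete proof of the theorem of
\cite{ctz}, normalization included. It uses only calculus, Fubini's theorem and
the basic convergence theorems for integrals. Section \ref{sec:properties} gives
two complements which are not needed for that proof: the Stein kernel property,
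and a second optimal metric which settles the question of uniqueness raised in
\cite{ctz}.

\section{Existence of optimal metric via moment maps}\label{sec:existence}

Let $\varphi$ be a convex function such that $\d\nu=e^{-\varphi}\d z$ is a
probability measure. Following \cite{ck}, the \emph{moment measure} of $\varphi$
is the image $\mu$ of $\nu$ under $\nabla\varphi$, that is,
\begin{equation}\label{eq:moment}
 \int f\,\d\mu=\int f(\nabla\varphi(z))\,e^{-\varphi(z)}\d z .
\end{equation}
As in Problem \eqref{eq:min}, the covariance of $\mu$ is assumed to be finite.

\begin{theorem}[{\cite[Theorem 2.1]{ctz}}]\label{th:main}
 Let $\mu$ be the moment measure of a strictly convex function
 $\varphi\in\mathcal{C}^2(\R^d)$. Then
 \begin{equation}\label{eq:W}
  W(x)=\Hess\varphi\big((\nabla\varphi)^{-1}(x)\big)
 \end{equation}
 solves \eqref{eq:min}, and $C(\mu,W)=1$.
\end{theorem}

Strict convexity makes $\nabla\varphi$ injective, so that \eqref{eq:W} defines
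$W$ on the set $\nabla\varphi(\R^d)$, which has full $\mu$-measure. The Hessian
is allowed to be singular. Functions $\varphi$ which take the value $+\infty$
are covered in Appendix \ref{app:infinite}. The core of the proof is the
following inequality on a cube.

\begin{proposition}\label{prop:cube}
 Let $Q=[-R,R]^d$, and let $\varphi\in\mathcal{C}^2(Q)$,
 $g\in\mathcal{C}^1(Q)$ and $p\in\mathcal{C}^0(Q)$ satisfy
 \begin{equation}\label{eq:H}
  p-2\,\xi^\top\nabla g+\xi^\top(\Hess\varphi)\,\xi\geq0
  \qquad\text{on $Q$, for all }\xi\in\R^d .
 \end{equation}
 If $\int_Q g\,e^{-\varphi}\d z=0$, then
 $\int_Q g^2e^{-\varphi}\d z\leq\int_Q p\,e^{-\varphi}\d z$.
\end{proposition}

\begin{proof}
 We use induction on $d$. For $d=0$ the cube is a point, integration is
 evaluation, and the assumptions read $p\geq0$ and $g=0$. For $d\geq1$, write
 $z=(s,y)$ with $y\in[-R,R]^{d-1}$, and let a prime denote $\partial_s$. Define
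 a function $v$ of the single variable $s$ by
 \begin{equation}\label{eq:v}
  v(s)\int e^{-\varphi(s,y)}\,\d y
  =\int_s^R\!\!\int g(t,y)\,e^{-\varphi(t,y)}\,\d y\,\d t .
 \end{equation}
 It is of class $\mathcal{C}^1$, and $v(R)=v(-R)=0$ because $g$ is centred. Put
 \[
  \tilde g=g+v'-v\varphi',\qquad \tilde p=p-2vg'+v^2\varphi'' .
 \]
 Fix $s$. Differentiating \eqref{eq:v} gives
 $\int\tilde g\,e^{-\varphi}\d y=0$. The function $\tilde g$ is
 $\mathcal{C}^1$ in $y$, with $\nabla_y\tilde g=\nabla_yg-v\nabla_y\varphi'$, so
 that \eqref{eq:H} with $\xi=(v(s),\eta)$ reads
 \[
  \tilde p-2\,\eta^\top\nabla_y\tilde g+\eta^\top(\Hess_y\varphi)\,\eta\geq0
  \qquad\text{for all }\eta\in\R^{d-1}.
 \]
 The induction hypothesis thus gives
 $\int(\tilde p-\tilde g^2)e^{-\varphi}\d y\geq0$ for every $s$. Now, with
 $h=2vg-v^2\varphi'$, we have
 \begin{align}
  (p-g^2)-(\tilde p-\tilde g^2)
  &=2vg'-v^2\varphi''+2g(v'-v\varphi')+(v'-v\varphi')^2\nonumber\\
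  &=(v')^2+e^{\varphi}\,(h\,e^{-\varphi})' . \label{eq:identity}
 \end{align}
 Multiply by $e^{-\varphi}$ and integrate over $Q$. The last term contributes
 nothing, since $h=0$ for $s=\pm R$. Hence
 $\int_Q(p-g^2)e^{-\varphi}\d z\geq
 \int_Q(\tilde p-\tilde g^2)e^{-\varphi}\d z\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
 By \eqref{eq:lower}, it is enough to prove \eqref{eq:PI} with constant $1$ and
 to check the constraint in \eqref{eq:min}.

 Given $f\in\mathcal{C}^1(\R^d)$, put $g=f\circ\nabla\varphi$,
 $a=(\nabla f)\circ\nabla\varphi$ and $p=a^\top(\Hess\varphi)\,a$. Since
 $\nabla g=(\Hess\varphi)\,a$, the left-hand side of \eqref{eq:H} equals
 $(a-\xi)^\top(\Hess\varphi)(a-\xi)\geq0$. Let $c$ be the $\nu$-average of $g$
 over $Q=[-R,R]^d$. Proposition \ref{prop:cube}, applied to $g-c$, gives
 \[
  \frac12\iint_{Q\times Q}\big(g(z)-g(\bar z)\big)^2\d\nu(z)\d\nu(\bar z)
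  =\nu(Q)\int_Q(g-c)^2\d\nu
  \leq\int_{\R^d}p\,\d\nu .
 \]
 We let $R\to\infty$ and use \eqref{eq:moment} on both sides to get
 $\Var_\mu(f)\leq\int\nabla f^\top W\nabla f\,\d\mu$.

 For the constraint, fix $i$ and let a prime now denote $\partial_i$. The
 function $(1+(\varphi')^2)e^{-\varphi}$ has the finite integral
 $\int(1+x_i^2)\,\d\mu$. It is therefore integrable on almost every line
 parallel to the $i$-th axis, and on such a line it tends to $0$ along some
 sequences $\alpha_n\downarrow-\infty$ and $\beta_n\uparrow+\infty$.
 Consequently
 \begin{equation}\label{eq:line}
  \int_{\alpha_n}^{\beta_n}\varphi'e^{-\varphi}
  =-\big[e^{-\varphi}\big]_{\alpha_n}^{\beta_n}\to0,
  \qquad
  \int_{\alpha_n}^{\beta_n}\big(\varphi''-(\varphi')^2\big)e^{-\varphi}
  =\big[\varphi'e^{-\varphi}\big]_{\alpha_n}^{\beta_n}\to0 .
 \end{equation}
 As $\varphi''\geq0$, we obtain $\int\varphi'e^{-\varphi}=0$ and
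 $\int\varphi''e^{-\varphi}=\int(\varphi')^2e^{-\varphi}$ on the whole line.
 Integrating over the lines gives $\int x_i\,\d\mu=0$ and
 $\int W_{ii}\,\d\mu=\int x_i^2\,\d\mu$. Summing over $i$, we conclude that
 $\int\trace(W)\,\d\mu=\trace(\Cov_\mu)$.
\end{proof}

The two ingredients of Proposition \ref{prop:cube} have classical origins. On
$Q$, the increasing map which sends the first marginal of $e^{-\varphi}$ to that
of $(1+\varepsilon g)e^{-\varphi}$ is
$s\mapsto s+\varepsilon v(s)+o(\varepsilon)$. Thus \eqref{eq:v} is the
linearized first coordinate of Knothe's triangular map \cite{knothe}. Identity
\eqref{eq:identity} is a one-variable form of the Bochner formula behind the
$L^2$ method. Using the triangular map in that method is what replaces the
elliptic equation by an explicit integral.

When $\Hess\varphi\succ0$, the smallest $p$ allowed by \eqref{eq:H} is
$\nabla g^\top(\Hess\varphi)^{-1}\nabla g$. Proposition \ref{prop:cube} is then
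the Brascamp--Lieb inequality on a cube, so the argument above also proves
\eqref{eq:BL}. The form \eqref{eq:H} is convenient because it passes to a slice
when one coordinate of $\xi$ is fixed.

\section{Properties and non-uniqueness of optimal metrics}\label{sec:properties}

We first record that optimal metrics are Stein kernels. The proof is the
variational argument of \cite{ctz} in condensed form. Together with Theorem
\ref{th:main}, it recovers the Stein identity of \cite{fathi} for the field
\eqref{eq:W}, which was an input to the proof in \cite{ctz}.

\begin{theorem}[{\cite[Theorem 3.2]{ctz}}]\label{th:stein}
 If $W$ is admissible in \eqref{eq:min} and $C(\mu,W)=1$, then
 \[
  \int(x-m)f\,\d\mu=\int W\nabla f\,\d\mu
 \]
 for all $f\in\mathcal{C}^1(\R^d)$ such that
 $\int(f^2+\nabla f^\top W\nabla f)\,\d\mu<\infty$.
\end{theorem}

\begin{proof}
 On this space of functions, which contains the coordinates, the symmetric form
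 $B(f,h)=\int\nabla f^\top W\nabla h\,\d\mu-\Cov_\mu(f,h)$ is
 positive-semidefinite by \eqref{eq:PI}. The constraint says that
 $\sum_iB(x_i,x_i)=0$. Each term therefore vanishes, and the Cauchy--Schwarz
 inequality gives $B(x_i,f)=0$ for all $i$.
\end{proof}

If one only wants some solution of \eqref{eq:min}, rather than the particular
field \eqref{eq:W}, the moment map can be avoided altogether. It suffices to
integrate along the segment between two independent points, as in the classical
proof of Poincar\'e's inequality on a convex domain, and to keep track of the
direction of the segment. For $d=1$ this gives the usual Stein kernel, see
\cite{saumard}.

\begin{theorem}\label{th:segment}
 Assume that $\mu$ has a density, also denoted by $\mu$, which is positive on an
 open convex set $\Omega$ and zero elsewhere. Then
 \begin{equation}\label{eq:segment}
  W(x)=\frac{1}{2\mu(x)}\int_0^1\!\!\int_{\R^d}
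  uu^\top\,\mu(x-tu)\,\mu\big(x+(1-t)u\big)\,\d u\,\d t ,
  \qquad x\in\Omega,
 \end{equation}
 is finite almost everywhere and solves \eqref{eq:min}, and $C(\mu,W)=1$.
\end{theorem}

\begin{proof}
 Let $X,Y$ be independent with law $\mu$, and put $U=Y-X$ and $X_t=X+tU$. For
 each $t\in[0,1]$, the pair $(X_t,U)$ has density $\mu(x-tu)\mu(x+(1-t)u)$,
 which vanishes for $x\notin\Omega$ by convexity. By Fubini's theorem,
 $\int\trace(W)\,\d\mu=\frac12\E\|U\|^2=\trace(\Cov_\mu)$, and
 \begin{align*}
  \Var_\mu(f)
  &=\frac12\,\E\Big[\Big(\int_0^1U^\top\nabla f(X_t)\,\d t\Big)^2\Big]\\
  &\leq\frac12\int_0^1\E\big[(U^\top\nabla f(X_t))^2\big]\,\d t
  =\int\nabla f^\top W\nabla f\,\d\mu .
 \end{align*}
 The result follows from \eqref{eq:lower}.
\end{proof}

\begin{example}\label{ex:gauss}
 The standard Gaussian measure is the moment measure of
 $\varphi(z)=\frac12\|z\|^2+\frac d2\log(2\pi)$, so Theorem \ref{th:main} gives
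 the optimal metric $I_d$. For the same measure, the field \eqref{eq:segment} is
 continuous by dominated convergence, and a Gaussian integration gives
 \[
  W(0)=\kappa_d I_d,\qquad
  \kappa_d=\frac12\int_0^1\big(t^2+(1-t)^2\big)^{-(d+2)/2}\,\d t .
 \]
 Here $\kappa_1=1$, whereas $\kappa_d\geq\kappa_2=\frac12+\frac\pi4>1$ for
 $d\geq2$. For every $d\geq2$, Problem \eqref{eq:min} thus has two solutions
 which differ on a neighbourhood of the origin.
\end{example}

\section{Conclusion}

The optimality of the Hessian of the moment map follows from the integral
\eqref{eq:v} and the identity \eqref{eq:identity}, with no appeal to the
Brascamp--Lieb inequality or to the theory of Stein kernels. For positive
densities on convex sets, existence alone follows from the explicit formula
\eqref{eq:segment}. Two questions are left open.
\begin{itemize}
 \item By Example \ref{ex:gauss}, the Poincar\'e constant does not single out
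 one metric. Which optimal metric performs best once the Langevin dynamics is
 discretized?
 \item The matrix measure $W\d\mu$ in \eqref{eq:segment} is an average over
 pairs of samples. Can it be estimated from data accurately enough to serve as a
 preconditioner?
\end{itemize}

\appendix
\section{Moment maps with infinite values}\label{app:infinite}

Theorem \ref{th:main} remains true for a lower semicontinuous convex function
$\varphi:\R^d\to\R\cup\{+\infty\}$ which is strictly convex and $\mathcal{C}^2$
on its domain $\Omega=\{\varphi<\infty\}$, assumed to be open.

We begin with the inequality. Fix $f\in\mathcal{C}^1(\R^d)$ and a compact convex
polytope $P=\{\ell_1\leq0,\dots,\ell_r\leq0\}\subset\Omega$ with nonempty
interior, where the $\ell_j$ are affine. For a convex
$\psi\in\mathcal{C}^2(\R^d)$, build $g$ and $p$ from $f$ and $\psi$ as in the
proof of Theorem \ref{th:main}. Condition \eqref{eq:H} then holds for the same
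$g$ and $p$ with the potential $\psi+n\sum_j\max(\ell_j,0)^3$, since the added
term is convex and $\mathcal{C}^2$. Applying Proposition \ref{prop:cube} on a
cube containing $P$ and letting $n\to\infty$, we get by dominated convergence
\begin{equation}\label{eq:polytope}
 \frac12\iint_{P\times P}\big(g(z)-g(\bar z)\big)^2
 e^{-\psi(z)-\psi(\bar z)}\,\d z\,\d\bar z
 \leq\int_Pe^{-\psi}\d z\int_Pp\,e^{-\psi}\d z .
\end{equation}
Take the supremum of the affine tangents to $\varphi$ at the points of a compact
neighbourhood of $P$ in $\Omega$. This is a finite convex function on $\R^d$
which equals $\varphi$ near $P$. Its mollifications are smooth and convex, and
they converge to $\varphi$ in $\mathcal{C}^2(P)$. Hence \eqref{eq:polytope}
holds for $\psi=\varphi$. Letting $P$ increase to $\Omega$ gives \eqref{eq:PI}
with constant $1$.

For the constraint, almost every line parallel to the $i$-th axis either misses
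$\Omega$ or meets it in an open interval on which
$(1+(\varphi')^2)e^{-\varphi}$ is integrable. We have $\varphi\to+\infty$ at
both ends of this interval: by lower semicontinuity at a finite end, and by
convexity and integrability at an infinite one. So $|\varphi'|$ is not
integrable near either end, while $(\varphi')^2e^{-\varphi}$ is. It follows that
$\varphi'e^{-\varphi}\to0$ along some sequence tending to each end. With these
sequences as $\alpha_n$ and $\beta_n$, the limits \eqref{eq:line} hold and the
proof ends as before.

\end{document}
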